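\documentclass[11pt]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist{nosep}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\pmw}{pmw}
\DeclareMathOperator{\st}{start}
\DeclareMathOperator{\en}{end}
\DeclareMathOperator{\spl}{split}

\title{A Short Proof of the Grid Theorem for\\ Perfect Matching Width\\ of Bipartite Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hatzel, Rabinovich and Wiederrecht proved that every bipartite matching covered graph of large perfect matching width has a large grid as a matching minor. They reduced this statement to the Directed Grid Theorem, whose known proofs are long.

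We give a short proof that assumes no grid theorem. It uses only the theorems of Menger, Ramsey and Erd\H{o}s--Szekeres and the optimality conditions for minimum cost flows. In particular, it contains a short proof of the Directed Grid Theorem, without good bounds.
\end{abstract}

\section{Introduction}

A width parameter is most useful when one knows what makes it large. For treewidth the answer is the Grid Theorem of Robertson and Seymour~\cite{RS}. For \emph{directed treewidth}, due to Reed~\cite{Reed} and to Johnson, Robertson, Seymour and Thomas~\cite{JRST}, it is the Directed Grid Theorem of Kawarabayashi and Kreutzer~\cite{KK}: large width forces a large cylindrical grid as a butterfly minor.

Norine~\cite{Norine} defined \emph{perfect matching width} in his study of Pfaffian orientations and conjectured a grid theorem for it, in terms of matching minors. Hatzel, Rabinovich and Wiederrecht~\cite{HRW} proved the bipartite case. A bipartite graph with a perfect matching encodes a digraph, and they compared the widths of the two by means of a third parameter, cyclewidth. The comparison has since been sharpened~\cite{GKW,BGGJR}. In all of this work the grid itself is supplied by the Directed Grid Theorem, and this is where the difficulty lies.

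Several proofs of that theorem are now known. Hatzel, Kreutzer, Garlet Milani and Muzi~\cite{HKMM1,HKMM2} gave a modular one with an elementary bound. Campos, Ibiapina, Lopes, Nogueira and Sau~\cite{CILNS} obtained a polynomial bound. The most compact proof we know, by Luo, Pan and Zhao~\cite{LPZ}, has the bound $O(k^{92}\log^{15}(2k))$. It combines Kakutani's fixed point theorem, the Local Lemma and a series of routing and counting estimates.

\paragraph*{Contribution.}
We prove the main theorem of~\cite{HRW}, Theorem~\ref{thm:main} below, from textbook results alone. Section~\ref{sec:grid} finds the cylindrical grid, and Section~\ref{sec:pmw} translates it into a matching minor without using cyclewidth or directed treewidth. The price of brevity is that our bounds are of Ramsey type, far weaker than those of~\cite{CILNS,LPZ}.

The central step is Lemma~\ref{lem:web}. Given two suitable linkages whose paths all meet, we sort the pairs of paths by the time of their \emph{first} meeting. This yields a fence that leads from the start of one linkage to the end of the other. Because of this control over its ends, a fence found after some time $c$ can be closed into a cylindrical grid by paths that stay before time $c$. So closing a fence, a long part of the earlier proofs, takes one more application of the same lemma (Proposition~\ref{prop:back}).

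Much of the framework is borrowed. The plan of passing from crossing linkages to a fence and then to a grid is that of~\cite{KK}. Fences and the constructions in Lemmas~\ref{lem:closed} and~\ref{lem:ladder} go back to Reed, Robertson, Seymour and Thomas~\cite{RRST}, and the use of one rung per step in the latter is as in the temporal digraphs of~\cite{HKMM1}. Clocks, which refine the minimal linkages of~\cite{KK}, appear under this name in~\cite{CILNS} and as entry times in~\cite{LPZ}; we read them off a flow potential. The two cases of Lemma~\ref{lem:web} are versions of the splits and segmentations of~\cite{KK}. Keeping some paths in reserve, and using one extraction lemma both to find and to close a structure, also occur in~\cite{CILNS,LPZ}. Closing in one half of a web what was built in the other half is an idea of~\cite{HKMM2}. Lemma~\ref{lem:path} and the outline of Theorem~\ref{thm:dgt} follow~\cite{Reed,KK}, with a greedy selection due to Diestel, Jensen, Gorbunov and Thomassen~\cite{DJGT}. Lemma~\ref{lem:pmw} adapts the standard recursion from~\cite{JRST} and a count from~\cite{HRW}, and Lemma~\ref{lem:minor} is due to McCuaig~\cite{McC}. We prove all of these statements in the form in which we use them.

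\section{Preliminaries}

Graphs and digraphs are finite and have no loops or parallel edges. Walks, paths and cycles in digraphs are directed, and \emph{disjoint} means vertex-disjoint. A \emph{linkage} $\cP$ is a set of disjoint paths, its \emph{order} is $|\cP|$, and $\st(\cP)$ and $\en(\cP)$ are the sets of first and last vertices of its paths. It is a linkage \emph{from $A$ to $B$} if $\st(\cP)\subseteq A$ and $\en(\cP)\subseteq B$.

\begin{definition}[Butterfly Minor, Cylindrical Grid]
An edge $(u,v)$ is \emph{butterfly contractible} if $u$ has out-degree one or $v$ has in-degree one. A \emph{butterfly minor} of $D$ arises from a subgraph of $D$ by repeatedly contracting such edges, discarding loops and parallel edges.

The \emph{cylindrical grid} of order $k$ has the vertices $(i,j)$ with $1\le i\le k$ and $j\in\mathbb{Z}_{2k}$. Its edges lead from $(i,j)$ to $(i,j+1)$ and, for $i<k$, from $(i,j)$ to $(i+1,j)$ if $j$ is odd and from $(i+1,j)$ to $(i,j)$ if $j$ is even.
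\end{definition}

We use the following classical results.
\begin{itemize}
\item \emph{Menger.} There is a linkage of order $n$ from $A$ to $B$ unless some set of fewer than $n$ vertices meets every walk from $A$ to $B$.
\item \emph{Ramsey.} If the $d$-subsets of a sufficiently large set are coloured with a given number of colours, then all $d$-subsets of some $m$-subset have the same colour.
\item \emph{Erd\H{o}s--Szekeres.} Every sequence of $m^2$ distinct numbers has a monotone subsequence of length $m$.
\item \emph{Minimum cost flows}~\cite[Chapter~9]{AMO}. A feasible flow problem with integer data and non-negative costs has an integral optimum. For every optimal flow there is an integer potential $\pi$ such that $\pi(y)-\pi(x)$ is at most the cost of $(x,y)$ if this edge is unsaturated, and at least its cost if it carries flow.
\end{itemize}

\begin{observation}\label{obs:free}
Let $V$ be a set with $|V|>bm^3+2$, and for all $x,y\in V$ let $B(x,y)\subseteq V$ have size at most $b$. Then there is an $m$-subset $I\subseteq V$ with $B(x,y)\cap I\subseteq\{x,y\}$ for all $x,y\in I$.
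\end{observation}

Indeed, in a random $m$-subset the expected number of violating triples is at most $bm^3/(|V|-2)<1$. Throughout, \emph{large} means large enough in terms of the parameters fixed before, independently of the digraph.

\section{Fences and Cylindrical Grids}\label{sec:grid}

This section has two parts. In the first we show that a large fence whose end is linked back to its start forces a cylindrical grid. In the second we deduce that every highly linked set does so as well.

\subsection{Fences and Back-Linkages}

\begin{definition}[Fence]
An \emph{$n$-fence} is the union of disjoint paths $R_1,\dots,R_n$, the \emph{rows}, and disjoint paths $C_1,\dots,C_{2n}$, the \emph{columns}, with the following properties. Each $R_i\cap C_j$ is a non-empty path. Each row meets the columns in increasing order. Each odd column starts on $R_1$, meets the rows in increasing order and ends on $R_n$, and each even column does the reverse.

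It is a fence \emph{from $A$ to $B$} if its rows form a linkage from $A$ to $B$. A \emph{back-linkage} is a linkage from the ends of the rows to their starts. The fence is \emph{closed} if it has a back-linkage of order $n$ with no inner vertex in the fence.
\end{definition}

\begin{lemma}\label{lem:closed}
A digraph with a closed $4k^2$-fence has the cylindrical grid of order $k$ as a butterfly minor.
\end{lemma}
\begin{proof}
By the Erd\H{o}s--Szekeres Theorem, the back-linkage has $2k$ paths that lead from the ends of rows $x_1<\dots<x_{2k}$ to the starts of rows $y_1,\dots,y_{2k}$, respectively, where the sequence $(y_i)$ is monotone. Cut every row at its first vertex on $C_{4k+1}$. Let $F$ consist of the initial parts and the first $4k$ columns, and call the final parts \emph{tails}.

Any set of fewer than $2k$ vertices misses some row $y_i$, some row $x_j$, and an odd and an even column of $F$. So by Menger's Theorem $F$ links the starts of the rows $y_i$ to the tails of the rows $x_j$. This linkage preserves the order of the rows, since $F$ can be drawn in a disc with the starts and ends of its rows in their natural order on the boundary.

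Together with these tails and the $2k$ chosen paths, the linkage forms disjoint cycles. The cycle through the tail of row $x_i$ contains at most one other tail, that of row $x_{2k+1-i}$. Hence the tails of the rows $x_1,\dots,x_k$ lie on $k$ distinct cycles. To these cycles add the segments of $C_{4k+1},\dots,C_{6k}$ between the rows $x_1$ and $x_k$. Contracting the common subpaths of cycles and segments, and suppressing subdividing vertices, gives the grid. Each contracted edge is the only edge leaving its first vertex.
\end{proof}

Fences will be extracted from a less rigid structure.

\begin{definition}[Ladder]
An \emph{$\ell$-ladder} is the union of $\ell$ disjoint paths, the \emph{rails}, and disjoint paths $K_1,\dots,K_\ell$, the \emph{rungs}, such that every rung meets every rail, and on each rail all vertices of $K_i$ precede all vertices of $K_{i+1}$.
\end{definition}

\begin{lemma}\label{lem:ladder}
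For every $n$ there is an $\ell$ such that every $\ell$-ladder contains an $n$-fence from the starts of its rails to their ends.
\end{lemma}
\begin{proof}
Let $m=5n^2$, let $w$ be large in terms of $m$, and let $\ell$ be large in terms of $w$. Keep only $w$ rails. Each rung $K$ defines a digraph on the set of rails, with an edge $(L,L')$ whenever $L\ne L'$ and $K$ has a subpath from $L$ to $L'$ with no inner vertex on a rail. Keep $m^3$ rungs that define the same digraph $\Gamma$. If we order the rails by the first visits of one rung, then $\Gamma$ has a path from each rail to each later one.

We claim that some walk in $\Gamma$ with fewer than $m^2$ edges visits $m$ rails $A_1,\dots,A_m$ in this order and each exactly once, starting at $A_1$ and ending at $A_m$. This is clear if $\Gamma$ has a path on $m$ vertices. Otherwise fix a path from each rail to each later one. By Observation~\ref{obs:free} there are $m$ rails none of which is an inner vertex of the path between two others. Concatenate the paths between consecutive ones.

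Realise the successive edges of this walk in successive rungs, and join the resulting subpaths along the rails. This gives a path that meets $A_1,\dots,A_m$ in this order, each in a single subpath. Successive groups of $m^2$ rungs give $m$ disjoint such paths, which appear in the same order on every $A_y$. Write $(x,y)$ for the intersection of the $x$th path with $A_y$. We have found a grid in which one can move from $(x,y)$ to $(x+1,y)$ and to $(x,y+1)$.

For $1\le i\le n$, let row $i$ be the staircase through all $(x,y)$ with $x\le m-2n$ and $y-x\in\{2i-1,2i\}$, extended along rails to the start of one rail and to the end of another. The vertical segment from $(x,x+1)$ to $(x,x+2n)$ crosses these rows in increasing order. The horizontal segment from $(y-2n,y)$ to $(y-1,y)$ crosses them in decreasing order. As $m-2n\ge n(2n+1)$, we can choose $2n$ such segments, alternately vertical and horizontal, with disjoint and increasing ranges of first coordinates. These are the columns.
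\end{proof}

Next we reroute a linkage so that, with few exceptions, a given family of subgraphs runs against it.

\begin{definition}[Clock]
Let $\cP$ be a linkage and $\cS$ a family of disjoint subgraphs of $D$. Given $t\colon V(D)\to\mathbb{Z}$, we call $t(v)$ the \emph{time} of $v$. A subgraph \emph{rises at $c$} if it has an edge $(u,v)$ with $t(u)\le c<t(v)$. We call $t$ an \emph{$r$-clock} for $(\cP,\cS)$ if
\begin{enumerate}[label=(C\arabic*)]
\item $t$ is non-decreasing along every path of $\cP$,
\item at any one time, each path of $\cP$ meets at most one member of $\cS$, and
\item for every integer $c$, at most $r$ members of $\cS$ rise at $c$.
\end{enumerate}
\end{definition}

These properties are kept when members of $\cP$ or $\cS$ are dropped or replaced by subpaths. In a subgraph that does not rise at $c$, a walk that has reached a time at most $c$ stays at times at most $c$.

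\begin{lemma}\label{lem:clock}
Let $\cP$ be a linkage of order $r$ and $\cS$ a family of disjoint subgraphs. Their union contains a linkage $\cP'$ with $\st(\cP')=\st(\cP)$ and $\en(\cP')=\en(\cP)$ such that $(\cP',\cS)$ has an $r$-clock.
\end{lemma}
\begin{proof}
Replace each vertex $v$ of the union by an edge $(v^-,v^+)$ of capacity $1$ and cost $0$. Replace each edge $(u,v)$ by an edge $(u^+,v^-)$ of infinite capacity, with cost $0$ if $(u,v)$ lies in a member of $\cS$ and cost $1$ otherwise. Put a unit supply at $v^-$ for $v\in\st(\cP)$ and a unit demand at $v^+$ for $v\in\en(\cP)$. An integral optimal flow, with its cycles removed, is a linkage $\cP'$. Let $\pi$ be a potential for it, and set $t(v)=\pi(v^-)$ and $t^+(v)=\pi(v^+)$. Outside the union $t$ is arbitrary.

For an edge $(u,v)$ of $\cP'$ we have $t(u)\le t^+(u)\le t(v)$, and the second inequality is strict unless the edge lies in a member of $\cS$. This gives (C1) and (C2). For an edge $(u,v)$ in a member of $\cS$ we have $t(v)\le t^+(u)$. So if $t(u)\le c<t(v)$, then $t(u)\le c<t^+(u)$. Such a vertex $u$ lies on $\cP'$, since otherwise $t^+(u)\le t(u)$, and each path of $\cP'$ has at most one such vertex. This gives (C3).
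\end{proof}

We come to the central lemma. It is important that $s$ does not depend on $r$.

\begin{lemma}\label{lem:web}
For every $n$ there is an $s$ such that for every $r$ there is a $q$ with the following property. Let $\cP$ and $\cQ$ be linkages of orders $s$ and at least $q$ such that every path of $\cP$ meets every path of $\cQ$ and $(\cP,\cQ)$ has an $r$-clock. Then their union contains an $n$-fence from $\st(\cP)$ to $\en(\cQ)$.
\end{lemma}
\begin{proof}
Take $\ell$ from Lemma~\ref{lem:ladder}, let $s=\ell(\ell+n)$, and let $q$ be large. We first find times $c_1<\dots<c_{\ell+1}$, paths $L_1,\dots,L_\ell$ in one of the two linkages and paths $K_1,\dots,K_{\ell+n}$ in the other such that
\begin{enumerate}[label=(\alph*)]
\item none of the paths chosen from $\cQ$ rises at any $c_i$,
\item for $i\le\ell$, the path $K_i$ meets every $L_j$ at some time in $(c_i,c_{i+1}]$, and
\item for $i>\ell$, the path $K_i$ meets the paths $L_j$ only at times greater than $c_{\ell+1}$.
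\end{enumerate}

Let $\tau(P,Q)$ be the least time of a vertex of $P\cap Q$. After passing to a large subfamily of $\cQ$, we can number the paths of $\cP$ so that $\tau(P_1,Q)\le\dots\le\tau(P_s,Q)$ for all $Q\in\cQ$. Divide $\cP$ into $\ell+n$ consecutive groups of $\ell$ paths. Let $I_g(Q)$ be the smallest interval containing $\tau(P,Q)$ for all $P$ in group $g$. By Ramsey's Theorem we may shrink $\cQ$ again so that, for each $g$, the intervals $I_g(Q)$ are pairwise disjoint or pairwise intersecting.

Suppose they are disjoint for some $g$. By (C3) and Observation~\ref{obs:free} there are paths $Q_1,\dots,Q_{2(\ell+n)}\in\cQ$, numbered in the order of their intervals, none of which rises at the left end of the interval of another. Let the $L_j$ be the paths of group $g$, let $K_i=Q_{2i}$, and let $c_i=\min I_g(Q_{2i-1})$. Then (a)--(c) hold.

Otherwise, for each $g$ the intervals $I_g(Q)$ contain a common integer $c_g$. By (C2) and (C3), at most $(\ell+n)(r+s)$ paths of $\cQ$ rise at some $c_g$ or meet $\cP$ at some time $c_g$. Choose the $L_j$ among the others, and let $K_g$ be the last path of group $g$. Then $c_g<\tau(K_g,L_j)$ for all $g$, and $\tau(K_g,L_j)\le\min I_{g+1}(L_j)\le c_{g+1}$ for $g<\ell+n$. Again (a)--(c) hold.

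By (C1) and (a), the chosen paths from $\cP$ pass the thresholds $c_i$ only upwards, and those from $\cQ$ only downwards. So the part $L_j'$ of $L_j$ at times at most $c_{\ell+1}$ is a path, and so is the part of $K_i$ at times in $(c_i,c_{i+1}]$ for $i\le\ell$. By (b) these form an $\ell$-ladder. Lemma~\ref{lem:ladder} gives an $n$-fence $F$ in it from the starts of the $L'_j$ to their ends.

If the $L_j$ belong to $\cP$, then the rows of $F$ start in $\st(\cP)$. Consider the $n$ final segments of paths $L_j$ that begin at the ends of the rows, together with $K_{\ell+1},\dots,K_{\ell+n}$. By (c), their union meets $F$ only in the ends of the rows, and each of the $n$ segments meets each of these $n$ paths. Fewer than $n$ vertices miss one of each kind. So by Menger's Theorem the rows extend disjointly within this union to $\en(\cQ)$.

If the $L_j$ belong to $\cQ$, then the rows end in $\en(\cQ)$. The same argument, with initial segments, extends them backwards to $\st(\cP)$.
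\end{proof}

Now we can allow the back-linkage to meet the fence arbitrarily.

\begin{proposition}\label{prop:back}
For every $k$ there are $r$ and $N\ge 2r$ such that every digraph containing an $N$-fence with a back-linkage of order $r$ has the cylindrical grid of order $k$ as a butterfly minor.
\end{proposition}
\begin{proof}
Let $n=4k^2$, take $s$ from Lemma~\ref{lem:web}, let $r=3ns+9n$, and let $N$ be a large multiple of $n$. Let $F$ be the $N$-fence. By Lemma~\ref{lem:closed} we may assume that the digraph has no closed $n$-fence.

Divide the rows of $F$ into groups of $n$ consecutive rows. A \emph{strip} consists of the rows of one group and the segments of all columns between its first and last row. Divide the first $14n$ columns into seven \emph{blocks} of $2n$ consecutive columns. For $b\in\{2,4,6\}$, block $b$ cuts out of each strip $S$ an $n$-fence $S_b$, which we call a \emph{cell}. Within $S$, every vertex of $S_2$ reaches every vertex of $S_4$ through block~$3$, and every vertex of $S_4$ reaches every vertex of $S_6$ through block~$5$.

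A cell $W$ is not closed. So by Menger's Theorem some set $Z_W$ of fewer than $n$ vertices meets every walk from a row end of $W$ to a row start of $W$ with no inner vertex in $W$. A path $P$ from a row end of $F$ to a row start of $F$ is \emph{$W$-good} if $P$ and these two rows avoid $Z_W$. We claim:
\begin{itemize}
\item[($*$)] Every $W$-good path $P$ meets $W$. If $W$ lies in block $4$, then so does every initial segment of $P$ that ends in a cell $S_2$ whose strip $S$ avoids $Z_W$.
\end{itemize}
Let $W$ lie in block $b$. The set $Z_W$ misses a row of $F$ through $W$, and it misses an odd and an even column in each of the blocks $b-1$ and $b+1$. Using block $b+1$ we can therefore walk in $F-Z_W$ from a row end of $W$ to the start of $P$, without returning to $W$. Using block $b-1$ we can likewise walk to a row start of $W$ from the end of $P$, or from the end of the given segment. The concatenation of these two walks with $P$, or with the segment, avoids $Z_W$. So it has an inner vertex in $W$, which proves ($*$).

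By Lemma~\ref{lem:clock} there is a back-linkage $\cR$ of order $r$ with an $r$-clock for $\cR$ and the family of strips. For each cell $W$, fewer than $3n$ paths of $\cR$ fail to be $W$-good. So for each strip $S$, at least $3ns$ paths are good for all three of its cells. They all meet $S_2$, which is a union of $3n$ rows and columns, so $s$ of them meet the same row or column $C_S$ of $S_2$. By the pigeonhole principle, one set $\cP\subseteq\cR$ of $s$ paths serves in this way for a large family $\cS$ of strips.

Let $c$ be least such that some $P_0\in\cP$ meets $n$ of the paths $C_S$, $S\in\cS$, at times at most $c$. By (C2), every path of $\cP$ meets at most $n$ of them at such times. Discard these at most $ns$ strips, and the at most $r$ strips that rise at $c$.

Let $S$ be a remaining strip. Up to time $c$ the path $P_0$ has met the cells in block $2$ of $n$ different strips, and one of these strips avoids $Z_{S_4}$. By ($*$), the cell $S_4$ has a vertex of time at most $c$. Extend $C_S$ within $S$ to a path ending in this vertex. Since $S$ does not rise at $c$, the vertices of this path with time greater than $c$ form an initial segment $Q_S$. It meets every path of $\cP$, because $C_S$ meets them only after time $c$. Moreover, from the end of $Q_S$ we can walk within $S$ to every vertex of $S_6$ so that all vertices after the first have time at most $c$. In particular, by ($*$), every path of $\cP$ meets $S_6$ at a time at most $c$.

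Let $\cP^+$ consist of the final segments of the paths of $\cP$ at times greater than $c$. Lemma~\ref{lem:web} gives an $n$-fence $F'$ from $\st(\cP^+)$ to the ends of the paths $Q_S$, all of whose vertices have time greater than $c$. Any set of fewer than $n$ vertices misses one of the $n$ strips $S$ containing a row end of $F'$, and one of the $n$ paths $P\in\cP$ containing a row start of $F'$. From this row end we can walk within $S$ to a vertex of $S_6\cap P$, and then along $P$ to the row start. All inner vertices of this walk have time at most $c$. By Menger's Theorem $F'$ is closed, a contradiction.
\end{proof}

\subsection{A Grid Theorem for Linked Sets}

\begin{definition}[Linked and Well-Linked Sets]
A set $W\subseteq V(D)$ is \emph{$\theta$-linked} if, for every set $Z$ of fewer than $\theta$ vertices, some strong component of $D-Z$ contains more than half of $W$. A set $X$ is \emph{well-linked} if for all $A,B\subseteq X$ with $|A|=|B|$ there is a linkage of order $|A|$ from $A$ to $B$.
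\end{definition}

\begin{lemma}\label{lem:path}
A digraph with a $2h^2$-linked set has a path containing a well-linked set of size $h$.
\end{lemma}
\begin{proof}
Call a strongly connected subgraph \emph{big} if it contains more than half of the linked set. Any two big subgraphs meet. Let $H$ be a longest path that some big subgraph $J$ meets exactly in its last vertex. Then $H$ meets every big subgraph $J'$, for otherwise we could extend $H$ inside $J$ until it first reaches $J'$.

For a subpath $T$ of $H$, let $\rho(T)$ be the least size of a vertex set that meets all big subgraphs meeting $T$. Then $\rho$ is subadditive, it is at most $1$ on single vertices, and $\rho(H)\ge 2h^2$. So we can greedily cut off consecutive disjoint subpaths $T_1,\dots,T_{2h}$ of $H$ with $\rho(T_i)=h$. Let $x_i$ be the first vertex of $T_{2i}$, and let $X=\{x_1,\dots,x_h\}$.

Let $A,B\subseteq X$ and $|Z|<|A|=|B|$. Then $Z$ misses $T_{2i}$ for some $x_i\in A$, and it misses both $T_{2j-1}$ and $x_j$ for some $x_j\in B$. As $|Z|<h$, each of $T_{2i}$ and $T_{2j-1}$ meets a big subgraph avoiding $Z$. These two subgraphs meet, so there is a walk from $x_i$ to $x_j$ avoiding $Z$. Now apply Menger's Theorem.
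\end{proof}

Given a well-linked set $X$, call a linkage $\cP$ \emph{anchored} if there are linkages of order $|\cP|$ from $X$ to $\st(\cP)$ and from $\en(\cP)$ to $X$. Subsets of anchored linkages are anchored. A linkage from $X$ to $X$ is anchored, and remains so if its paths are replaced by subpaths. In the absence of a grid, anchored linkages can be made almost disjoint.

\begin{lemma}\label{lem:avoid}
For every $k$ there are an $s$ and a non-decreasing function $q$ with the following property. Let $D$ not have the cylindrical grid of order $k$ as a butterfly minor, and let $\cP$ and $\cQ$ be anchored at a well-linked set $X$. Then their union contains a linkage $\cP'$ with the same starts and ends as $\cP$ such that fewer than $q(|\cP|)$ paths of $\cQ$ meet $s$ or more paths of $\cP'$.
\end{lemma}
\begin{proof}
Take $r$ and $N$ from Proposition~\ref{prop:back}, take $s$ from Lemma~\ref{lem:web} with $n=N$, and take $\cP'$ from Lemma~\ref{lem:clock} with $\cS=\cQ$. Suppose the number of paths of $\cQ$ that meet at least $s$ paths of $\cP'$ is large in terms of $k$ and $|\cP|$. Then many of them meet the same $s$ paths, and Lemma~\ref{lem:web} gives an $N$-fence from $\st(\cP)$ to $\en(\cQ)$.

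There are $N$ disjoint paths from its row ends to $X$, and $N$ disjoint paths from $X$ to its row starts. A set of fewer than $r$ vertices misses $r$ paths of each kind. It also misses one of $r$ disjoint paths linking the two corresponding $r$-subsets of $X$. So by Menger's Theorem the fence has a back-linkage of order $r$, contrary to Proposition~\ref{prop:back}.
\end{proof}

\begin{theorem}\label{thm:dgt}
For every $k$ there is a $\theta$ such that every digraph with a $\theta$-linked set has the cylindrical grid of order $k$ as a butterfly minor.
\end{theorem}
\begin{proof}
Suppose $D$ has a $\theta$-linked set but no such minor. Take $s$ and $q$ from Lemma~\ref{lem:avoid}, and let $m=2k^2$ and $p=m(m-1)$. Define
\[
r_{p+1}=1,\qquad r_i=r_{i+1}+ps+p\,q(r_{i+1})\quad(i=p,\dots,1),\qquad r_0=r_1+ms.
\]
If $\theta$ is large, Lemma~\ref{lem:path} gives a path $H$ containing a large well-linked set $X$. We construct the complete digraph on $m$ vertices as a butterfly minor. It contains the grid, so this is a contradiction.

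\emph{Choosing the vertices.}
Along $H$, divide $X$ into consecutive sets $X_1,X_2,\dots$ of size $r_0$, ignoring any remainder. For indices $a<b<c$ let $H(a,b,c)$ be the subpath of $H$ from the first vertex of $X_a$ to the last vertex of $X_c$. A sequence $a_1<b_1<c_1<\dots<a_m<b_m<c_m$ defines disjoint paths $H_i=H(a_i,b_i,c_i)$. Let $H_i^+$ be the final segment of $H_i$ starting at the first vertex of $X_{b_i}$, and let $H_i^-$ be the rest. For $i\ne j$, the sequence is \emph{$(i,j)$-good} if some linkage of order $r_1$ from $X_{c_i}$ to $X_{a_j}$ avoids $H_i^-$, $H_j^+$ and every $H_g$ with $g\ne i,j$.

By Ramsey's Theorem there is a large set $I$ of indices such that all sequences from $I$ are good for the same pairs. We show that these are all pairs, by finding one $(i,j)$-good sequence for any given $i\ne j$. Choose $c_i,a_j\in I$, in the required order, so that each of the three parts into which they cut the rest of $I$ contains $q(r_0)+m$ successive disjoint triples. The paths $H(a,b,c)$ of these triples form a linkage $\cQ$ from $X$ to $X$. Apply Lemma~\ref{lem:avoid} to $\cQ$ and a linkage of order $r_0$ from $X_{c_i}$ to $X_{a_j}$. In each part, at least $m$ triples have a path that meets fewer than $s$ paths of the resulting linkage $\cP'$. Complete $c_i,a_j$ to a sequence by taking $(a_i,b_i)$, $(b_j,c_j)$ and each $(a_g,b_g,c_g)$ with $g\ne i,j$ from a separate such triple. Each of the $m$ paths to be avoided lies in the path of its triple. So at least $r_0-ms=r_1$ paths of $\cP'$ avoid them all, as required.

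Fix any sequence from $I$. For each pair $(i,j)$, shorten the paths of its linkage to subpaths from $H_i^+$ to $H_j^-$ with no inner vertex on either. We obtain $p$ anchored linkages $\cL_1,\dots,\cL_p$ with no inner vertex on any $H_g$. In their union, the vertices of the $H_g^+$ have no incoming edges and those of the $H_g^-$ have no outgoing edges. So no path in this union has an inner vertex on any $H_g$.

\emph{Choosing the edges.}
Shrink each $\cL_i$ to order $r_i$. For $i=1,\dots,p$ in turn we select a path of $\cL_i$, and each round will cost every later linkage fewer than $s$ paths. In round $i$, reroute each $\cL_j$ with $j>i$ by Lemma~\ref{lem:avoid}, with $\cQ=\cL_i$. Since $|\cL_i|\ge r_i-ps>p\,q(r_{i+1})$, some path of $\cL_i$ meets fewer than $s$ paths of every later linkage. Select it, and delete the paths it meets from the later linkages. Rerouting takes place within the union of $\cL_i$ and $\cL_j$, so it preserves disjointness from the paths selected earlier.

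We end with disjoint paths, one from $H_i^+$ to $H_j^-$ for each pair $i\ne j$, with no inner vertex on any $H_g$. In the union of these paths and the $H_g$, every vertex of $H_g^-$ has out-degree one and every vertex of $H_g^+$ has in-degree one. So butterfly contractions turn each $H_g$ into a vertex and each selected path into an edge.
\end{proof}

Digraphs of large directed treewidth have $\theta$-linked sets~\cite{Reed,JRST}, so Theorem~\ref{thm:dgt} implies the Directed Grid Theorem. We shall not need this.

\section{Perfect Matching Width}\label{sec:pmw}

We now turn to bipartite graphs. We first show that large perfect matching width yields a linked set in an associated digraph, and then carry the grid back to the bipartite graph.

\subsection{Perfect Matching Width and Linked Sets}

A connected graph is \emph{matching covered} if each of its edges lies in a perfect matching. The \emph{matching porosity} of $Y\subseteq V(G)$ is the largest number of edges between $Y$ and $V(G)\setminus Y$ in a perfect matching of $G$.

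\begin{definition}[Perfect Matching Width]
Consider a tree whose inner vertices have degree three and whose leaves are identified with the vertices of $G$. Each edge of the tree splits $V(G)$ into two sets. The \emph{width} of the tree is the largest matching porosity of such a set, and $\pmw(G)$ is the least width of such a tree.
\end{definition}

For a digraph $D$, let $\spl(D)$ be the bipartite graph with two vertices $a_v,b_v$ and an edge $a_vb_v$ for each $v\in V(D)$, and an edge $a_ub_v$ for each $(u,v)\in E(D)$. Every bipartite graph with a perfect matching $M$ is of this form, with $M=\{a_vb_v : v\in V(D)\}$. The digraph $D$ is called its \emph{$M$-direction}.

\begin{lemma}\label{lem:pmw}
Let $\theta\ge1$. If $D$ has no $\theta$-linked set, then $\pmw(\spl(D))\le 12\theta$.
\end{lemma}
\begin{proof}
Say that $W$ \emph{guards} $U\subseteq V(D)$ if every walk in $D-W$ that starts and ends in $U$ stays in $U$. A single vertex guards itself. Call $U$ \emph{decomposable} if it can be split in two recursively, down to single vertices, so that every set that occurs has a guard of size at most $3\theta$. We show by induction on $|U|$ that every non-empty $U$ with a guard $W$ of size at most $2\theta$ is decomposable.

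Let $|U|\ge2$. As $W$ is not $\theta$-linked, there is a set $Z$ of at most $\theta$ vertices, which we may assume to meet $U$, such that no strong component of $D-Z$ contains more than half of $W$. Let $U_1,\dots,U_p$ be the vertex sets of the strong components of $D[U\setminus Z]$ in topological order, followed by the single vertices of $U\cap Z$. Then $p\ge2$, and $W\cup Z$ guards each $U_1\cup\dots\cup U_i$.

If $U_i$ is one of the components, let $C$ be the vertex set of the strong component of $D-Z$ containing it. The set $Z\cup(W\cap C)$ has size at most $2\theta$, and it guards $U_i$. Indeed, a walk that avoids it and has both ends in $U_i$ stays in $C$. Hence it avoids $W$, so it stays in $U\setminus Z$ and thus in $U_i$. By induction every $U_i$ is decomposable. Splitting off $U_p,U_{p-1},\dots$ in turn shows that $U$ is decomposable too.

In particular $V(D)$, which is guarded by the empty set, is decomposable. Take the corresponding binary tree, give each leaf $v$ the children $a_v$ and $b_v$, and suppress the root. Each edge of this tree cuts off a single vertex or a set $Y=\{a_v,b_v : v\in U\}$, where $U$ has a guard $W$ with $|W|\le3\theta$.

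For any perfect matching $M'$ of $\spl(D)$, the edges of $M'\setminus M$ form disjoint cycles in $D$. The edges of $M'$ leaving $Y$ correspond to the edges of these cycles that enter or leave $U$. These come in pairs, one for each walk along a cycle that leaves $U$ and stops on its first return. Each such walk meets $W$, and each vertex lies on at most two of them. So $Y$ has matching porosity at most $4|W|\le12\theta$.
\end{proof}

\subsection{The Bipartite Matching Grid}

\begin{definition}[Matching Minor]
To \emph{bicontract} a vertex of degree two is to contract both of its edges and discard parallel edges. A subgraph $G'$ of $G$ is \emph{conformal} if $G-V(G')$ has a perfect matching. A \emph{matching minor} of $G$ arises from a conformal subgraph by bicontractions.
\end{definition}

\begin{lemma}[McCuaig~\cite{McC}]\label{lem:minor}
If $D'$ is a butterfly minor of $D$, then $\spl(D')$ is a matching minor of $\spl(D)$.
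\end{lemma}
\begin{proof}
The split of a subgraph of $D$ is conformal in $\spl(D)$. If $(u,v)$ is the only edge leaving $u$, then $b_u$ and $b_v$ are the only neighbours of $a_u$. Bicontracting $a_u$ then gives the split of the digraph in which $(u,v)$ is contracted. If $(u,v)$ is the only edge entering $v$, bicontract $b_v$ instead.
\end{proof}

\begin{definition}[Bipartite Matching Grid~\cite{HRW}]
In the cylindrical grid of order $k$, butterfly contract every second edge of the innermost and of the outermost cycle.\footnote{For $k\ge2$, on each of these cycles only one of the two alternating edge sets is butterfly contractible, and this is the one meant. The marking in~\cite[Figure~3]{HRW} differs on the innermost cycle, but the bipartite graph drawn there is the one defined here. Our proof gives the split of every butterfly minor of the cylindrical grid.} The split of the resulting digraph is the \emph{bipartite matching grid} of order $k$.
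\end{definition}

\begin{theorem}\label{thm:main}
There is a function $f\colon\mathbb{N}\to\mathbb{N}$ such that, for every $k$, every bipartite matching covered graph $G$ with $\pmw(G)>f(k)$ has the bipartite matching grid of order $k$ as a matching minor.
\end{theorem}
\begin{proof}
Take $\theta$ from Theorem~\ref{thm:dgt} and let $f(k)=12\theta$. Write $G=\spl(D)$. By Lemma~\ref{lem:pmw}, the digraph $D$ has a $\theta$-linked set. By Theorem~\ref{thm:dgt}, the cylindrical grid of order $k$ is a butterfly minor of $D$, and hence so is the digraph whose split is the bipartite matching grid. Lemma~\ref{lem:minor} completes the proof.
\end{proof}

\end{document}
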